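# Solvability of constant coefficient systems in thick distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thick distributions act on test functions that may have a direction-dependent pole at one point. We prove that every nonzero constant coefficient operator has a thick fundamental solution. We then determine exactly which constant coefficient systems are solvable for all compatible thick data, in both the tempered and the non-tempered space. The criterion for a single equation is that a certain divisor at infinity of the characteristic variety has numerical dimension zero. The wave, heat and Schrödinger operators satisfy it. Elliptic operators of positive order never do, and they fail to be locally solvable even for smooth data. In general the answer depends on lower order terms.

## 1. Introduction

### 1.1 Setting and previous results

Throughout, $n\ge2$, $R=\mathbb C[\xi_1,\dots,\xi_n]$, $D=-i\partial$, $\mathbb S$ is the unit sphere, and $\Omega\subset\mathbb R^n$ is an open set containing $0$.

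A *thick test function* is a smooth function $\phi$ on $\Omega\setminus\{0\}$, vanishing outside a compact subset of $\Omega$, such that $r^N\phi(r\omega)$ is smooth in $(r,\omega)$ up to $r=0$ for some $N$. Thus
$$\phi(r\omega)\sim\sum_{j\ge -N}a_j(\omega)r^j .$$
Fixing $N$ and the compact set gives a Fréchet space, and $\mathcal D_*(\Omega)$ is the inductive limit of these spaces. The space $\mathcal S_*$ is defined likewise, with Schwartz decay at infinity.

The duals $\mathcal D_*'(\Omega)$ and $\mathcal S_*'$ are the spaces of *thick distributions*. Derivatives are defined by transposition, and $\Pi$ denotes restriction to ordinary test functions. The thick deltas are
$$\langle g\delta_*^{[j]},\phi\rangle=|\mathbb S|^{-1}\langle g,a_j\rangle\qquad(g\in\mathcal D'(\mathbb S),\ j\in\mathbb Z),$$
and $\delta_*=1\cdot\delta_*^{[0]}$. A smooth function $f$ that is *flat*, meaning that it vanishes to infinite order at $0$, defines a thick distribution by the convergent integral $\int f\phi$.

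These spaces were introduced by Estrada and Fulling [EF] and Yang and Estrada [YE]. They give a distributional framework for fields with point sources, such as those in the work of Blanchet and Faye [BF]. Estrada, Vindas and Yang [EVY] constructed their Fourier transform. Ding, Vindas and Yang [DVY] extended the calculus to thick submanifolds.

For ordinary distributions there are three basic existence theorems.

- Every $P(D)\ne0$ has a fundamental solution (Malgrange, Ehrenpreis; see [H3]).
- Every $P(D)\neq0$ is surjective on $\mathcal S'$ (Hörmander [H1], Łojasiewicz [L]).
- On a convex open set, every constant coefficient system with compatible data is solvable (Ehrenpreis, Malgrange, Palamodov; see [E, P]).

For thick distributions, the known results concern particular equations. For example, the derivative formulas of [YE] give $\Delta\,\mathrm{Pf}(1/r)=-4\pi\delta_*$ in $\mathbb R^3$, where Pf is the Hadamard finite part. Yang [Y] used the thick Fourier transform to solve a reaction–diffusion model. To our knowledge, no general existence or non-existence theorem was known. We settle the thick versions of all three problems.

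### 1.2 New results

**Theorem 1 (fundamental solutions).** *Let $0\ne P\in R$. Then $P(D)u=\delta_*$ has a solution $u\in\mathcal D_*'(\mathbb R^n)$. More generally, so does $P(D)u=f$ whenever $f\in\mathcal S_*'$ satisfies $\beta(x\cdot\nabla)f=0$ for some nonzero polynomial $\beta$ in one variable.*

This covers all thick deltas, since $(x\cdot\nabla+n+j)\,g\delta_*^{[j]}=0$. It also covers $\mathrm{Pf}(r^zg(\omega))$, which $x\cdot\nabla-z$ maps to zero or to a thick delta.

The solution cannot always be tempered. In $\mathbb R^3$, the thick test function $e^{-r}/r$ is annihilated by $1-\Delta$, while $\langle\delta_*,e^{-r}/r\rangle=-1$.

For general data the answer depends on the following condition.

**Definition.** Let $V\subset\mathbb C^n$ be an irreducible algebraic variety and $N\ge0$. Let $\mathcal P_N(V)$ be the space of polynomial functions $q$ on $V$ for which there are $C,\varepsilon>0$ with
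$$|q(\zeta)|\le C(1+|\zeta|)^N\qquad\text{for }\zeta\in V,\ \ |\operatorname{Im}\zeta|\le\varepsilon|\operatorname{Re}\zeta| .$$
We call $V$ **controlled** if every $\mathcal P_N(V)$ is finite dimensional. A polynomial $P\neq0$ is controlled if every irreducible component of its zero set is.

In words, growth near the real directions controls the degree of a polynomial on $V$.

**Theorem 2 (single equations).** *For $0\ne P\in R$ the following are equivalent.*

(a) *$P(D)$ is surjective on $\mathcal D_*'(\mathbb R^n)$.*

(b) *$P(D)$ is surjective on $\mathcal S_*'$.*

(c) *For every flat $f\in C_c^\infty(\mathbb R^n)$, the equation $P(D)u=f$ has a thick solution in some neighbourhood of $0$.*

(d) *$P$ is controlled.*

*Suppose these hold, $\Omega$ is arbitrary, and $f\in\mathcal D_*'(\Omega)$. Then every solution $v\in\mathcal D'(\Omega)$ of $P(D)v=\Pi f$ equals $\Pi u$ for a thick solution of $P(D)u=f$.*

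Since $\Pi$ is onto, it follows that $P(D)$ is surjective on $\mathcal D'_*(\Omega)$ if and only if it is surjective on $\mathcal D'(\Omega)$ and $P$ is controlled.

Now let $P$ be a $b\times a$ matrix over $R$. Let $I\subset R^a$ be the module generated by its rows, and put $M=R^a/I$. A vector $f$ is *compatible* if $s(D)f=0$ for every row vector $s\in R^b$ with $sP=0$. The compatible vectors, modulo those of the form $P(D)u$, form $\operatorname{Ext}^1_R(M,\cdot)$. The *associated varieties* of $M$ are the zero sets of its associated primes.

**Theorem 3 (systems).** *Let $\Omega$ be convex.*

(i) *The system $P(D)u=f$ is solvable in $\mathcal D_*'(\Omega)$ for all compatible thick $f$ if and only if all associated varieties of $M$ are controlled and $\operatorname{Ext}^2_R(M,R)=0$.*

(ii) *The same holds in $\mathcal S_*'$, with the additional condition that each zero-dimensional associated variety is a real point.*

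(iii) *If $\mathcal A_*'$ is either space, then*
$$\operatorname{Ext}^i_R(M,\mathcal A_*')\cong\operatorname{Ext}^{i+1}_R(M,R)\qquad(i\ge2).$$
*This also holds for $i=1$ under the respective conditions on the associated varieties.*

(iv) *If some associated variety is not controlled, there is a flat compatible $f\in C_c^\infty(\mathbb R^n)^b$ for which there is no thick solution in any neighbourhood of $0$.*

For example, take $M=R/(\xi_1,\dots,\xi_n)$. The thick Poincaré lemma then holds in every positive degree except $n-1$, where the obstruction is one dimensional.

The condition has a geometric form. Let $\dim V\ge1$, let $\pi:X\to\overline V\subset\mathbb{CP}^n$ be a projective resolution of singularities, and let $H$ be the pullback of the hyperplane at infinity. Call a component of $H$ *elliptic* if its image contains no real point. Let $E$ be the sum of the elliptic components.

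**Theorem 4.** *$V$ is controlled if and only if $\sup_k h^0(X,NH+kE)<\infty$ for every $N$. A curve is controlled if and only if all its points at infinity are real. A surface is controlled if and only if the intersection matrix of the elliptic components is negative definite or empty.*

Since $H$ is big, the first condition says that $E$ has numerical dimension $\kappa_\sigma(E)=0$ in the sense of Nakayama [N, Ch. V].

Write $q^\circ$ for the top homogeneous part of a polynomial or polynomial vector $q$. A polynomial $e$ is *elliptic* if $e^\circ$ has no zero on $\mathbb S$. Nonzero constants count as elliptic.

**Corollary 5.** *The following hold on both $\mathcal D_*'(\mathbb R^n)$ and $\mathcal S_*'$, for $0\neq P\in R$.*

(a) *If $P^\circ$ has no nonconstant elliptic factor, then $P(D)$ is surjective. This includes all hyperbolic operators and the heat and Schrödinger operators.*

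(b) *If $P$ has a nonconstant elliptic factor, then $P(D)$ is not surjective.*

(c) *If $P$ is homogeneous, or if $n=2$, the condition in (a) is also necessary.*

(d) *Let $A,B,Q$ be forms of positive degree whose common zero set has codimension $3$, with $\deg Q<\deg AB$. Suppose $A$ is elliptic and $B$ has no nonconstant elliptic factor. Then $(AB+Q)(D)$ is surjective if and only if $\deg Q>\deg A$.*

Thus, for $n\ge3$, the operator $\Delta\partial_1^2+\partial_2^3$ is surjective, while $\Delta\partial_1^2+\partial_2^2$ is not. Poisson's equation has flat smooth data for which no local thick solution exists.

Our condition resembles in spirit Hörmander's Phragmén–Lindelöf criterion for surjectivity on real analytic functions [H2]. That criterion, however, depends only on the principal part and holds for elliptic operators. Spaces of polynomials with prescribed growth on semialgebraic sets were studied by Plaumann and Scheiderer [PS] and Mondal and Netzer [MN]. Our passage from growth to divisors is of the same kind. The fact that negative definiteness gives finite-dimensional spaces of sections appears in [PS, Prop. 3.6].

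## 2. Tools and notation

A polynomial $q$ acts on distributions by $q(D)$ and on test functions by $q(-D)$. With $\widehat w(\xi)=\int w(x)e^{ix\cdot\xi}dx$, the latter action becomes multiplication by $q$.

We write $M^\vee=\operatorname{Hom}_{\mathbb C}(M,\mathbb C)$. Since $\operatorname{Hom}_R(M,R^\vee)=M^\vee$, the module $R^\vee$ is injective.

**Symbols.** Let $\mathcal H_k\cong C^\infty(\mathbb S)$ be the space of smooth functions on $\mathbb R^n\setminus\{0\}$ that are positively homogeneous of degree $k\in\mathbb Z$. Let $\mathcal B^N$ be the Fréchet space of $\Phi\in C^\infty(\mathbb R^n)$ such that $t^N\Phi(\omega/t)$ is smooth on $[0,1]\times\mathbb S$. Such a function has an expansion $\Phi\sim\sum_{k\le N}\Phi_k$ with $\Phi_k\in\mathcal H_k$. Borel's theorem and the open mapping theorem give
$$\mathcal B^N/\mathcal S\cong\Sigma^N:=\prod_{k\le N}\mathcal H_k .$$
Put $\mathcal B=\bigcup\mathcal B^N$ and $\Sigma=\bigcup\Sigma^N$. An elliptic polynomial $e$ is a unit of the ring $\Sigma$, with $e^{-1}\in\Sigma^{-\deg e}$.

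Fix a smooth function $\theta$ equal to $0$ near $0$ and to $1$ for $|\xi|\ge1$. Put $\lambda=\theta\log|\xi|$ and $\widetilde{\mathcal B}=\mathcal B\oplus R\lambda$. Define
$$\operatorname{res}(\Phi+p\lambda)=\int_{\mathbb S}\Phi_{-n},\qquad W=\{\Psi\in\widetilde{\mathcal B}:\operatorname{res}(q\Psi)=0\text{ for all }q\in R\}.$$
So $W$ is defined by requiring each $\Phi_{-n-j}$, $j\geq 0$, to be orthogonal on $\mathbb S$ to the forms of degree $j$. It is the space $\mathcal W_{\rm pre}$ of [EVY]. All these spaces carry the inductive limit topologies of their Fréchet steps of bounded order.

Besides textbook algebra and algebraic geometry, we use four results.

**(T1)** [EVY, Section 4] The space $\mathcal F^{-1}W$ consists of the tempered distributions that agree off the origin with an element of $\mathcal S_*$. The resulting map $W/R\to\mathcal S_*$ is a topological isomorphism.

**(T2)** [E, P, M1] The $R$-modules $\mathcal S'$ and, for convex $\Omega$, $\mathcal D'(\Omega)$ are injective.

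**(T3)** [M2, Ch. VI] Let $O\subset\mathbb R^n$ be open. Multiplication by a polynomial matrix has closed range on vectors over $C^\infty(O)$. Its kernel is generated over $C^\infty(O)$ by the polynomial vectors in the kernel.

**(T4)** (Weierstrass division with bounds [H4, Thm. 6.1.1].) Let $p$ be holomorphic near $0$, and suppose its restriction to the last coordinate axis vanishes at $0$ to finite order $d\geq0$. There are arbitrarily small polydiscs on which every bounded holomorphic $h$ can be written $h=pG+\rho$, where $\rho$ is a polynomial of degree $<d$ in the last variable and $\sup|G|+\sup|\rho|\le C\sup|h|$. The division is unique, and it also exists and is unique for formal power series.

**Standard bases.** For a submodule $I\subset R^a$, let $I^\circ$ be the module generated by all $g^\circ$ with $g\in I$. Choose $g_1,\dots,g_\ell\in I$, of degrees $d_i$, whose top parts generate $I^\circ$. Induction on the degree shows that
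$$\text{every }g\in I\text{ is }\sum q_ig_i\text{ with }\deg q_i+d_i\le\deg g. \tag{1}$$
Consequently every homogeneous relation $\sum s_ig_i^\circ=0$ lifts to a relation $\sum\tilde s_ig_i=0$, by adding terms of lower total degree.

## 3. The module structure of thick distributions

The dual $\Sigma'$ consists of the linear functionals on $\Sigma$ that vanish on some $\Sigma^N$ and are continuous on each $\mathcal H_k$. They are the series $U=\sum_{k\ge k_0}U_k$ with arbitrary $U_k\in\mathcal H_k'$.

For $M=R^a/I$, we identify $\operatorname{Hom}_R(M,\Sigma')$ with the elements of $(\Sigma^a)'$ that vanish on $\Sigma I$.

**Lemma 6.** *The module $\Sigma'$ is injective. The subspace $I_N=\sum_i\mathcal H_{N-d_i}g_i^\circ$ of $\mathcal H_N^a$ is closed. Every $U_N\in(\mathcal H_N^a)'$ vanishing on $I_N$ is the first term of some $U=\sum_{k\ge N}U_k\in\operatorname{Hom}_R(M,\Sigma')$.*

*Proof.* Consider
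$$\Gamma_N:\bigoplus_i\mathcal H_{N-d_i}\to\mathcal H_N^a,\qquad (h_i)\mapsto\sum h_ig_i^\circ .$$
Apply (T3) on $\mathbb R^n\setminus\{0\}$, restrict the smooth coefficients it provides to $\mathbb S$, and extend them homogeneously. This shows that the range $I_N$ of $\Gamma_N$ is closed. It also shows that the kernel is spanned by vectors $(hs_i)$, where $(s_i)$ is a homogeneous polynomial relation among the $g_i^\circ$ and $h$ is a homogeneous smooth function.

Let $F:I\to\Sigma'$ be $R$-linear, and put $F_i=F(g_i)$. Say that $F$ has *level at least $N$* if each $F_i$ vanishes on $\Sigma^{N-d_i-1}$. This holds for some $N$. For a kernel vector as above,
$$\sum_iF_i(hs_i)=\sum_iF_i(h\tilde s_i)=0 .$$
The open mapping and Hahn–Banach theorems therefore give $U_N\in(\mathcal H_N^a)'$ with $U_N(hg_i^\circ)=F_i(h)$ for all $h\in\mathcal H_{N-d_i}$.

Regard $U_N$ as a homomorphism $R^a\to\Sigma'$. Then $F-U_N|_I$ has level at least $N+1$. Iterating produces $U=\sum_{k\ge N}U_k$ extending $F$. Baer's criterion gives injectivity.

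Finally, if $U_N$ vanishes on $I_N$, then $U_N|_I$ has level at least $N+1$. Subtract from $U_N$ an extension of $U_N|_I$ that starts in degree $N+1$. ∎

Let $\mathcal A$ be $\mathcal S$ or $\mathcal D(\Omega)$, and let $\mathcal A_*$ be the corresponding thick space. We introduce a larger test space $\mathcal T$. For $\mathcal A=\mathcal S$, put $\mathcal T=\mathcal F^{-1}\widetilde{\mathcal B}$. For $\mathcal A=\mathcal D(\Omega)$, take those elements that have compact support in $\Omega$, with steps of fixed order and fixed compact support.

Put $\mathcal T_0=\{w\in\mathcal T:\widehat w\in W\}$ and $J=\mathcal T'$. Define
$$\tau:J\to R^\vee,\qquad(\tau U)(q)=U(q(-D)\delta),\qquad K=\ker\tau .$$
Every $v\in C_c^\infty(\mathbb R^n)$ defines an element of $J$. When $\mathcal A=\mathcal D(\Omega)$, so does every smooth function. For such functions $(\tau v)(q)=q(D)v(0)$, so $\tau$ extends the Taylor series map.

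**Proposition 7.** *There are exact sequences of $R$-modules*
$$0\to\Sigma'\oplus R^\vee\to J\to\mathcal A'\to0,\tag{2}$$
$$0\to K\to J\xrightarrow{\ \tau\ }R^\vee\to0,\tag{3}$$
$$0\to R\to K\to\mathcal A_*'\to0.\tag{4}$$

*Proof.* Choose a smooth cutoff $\chi$ equal to $1$ near $0$, with compact support (in $\Omega$, when relevant). If $\Psi\in\widetilde{\mathcal B}$, all sufficiently high derivatives of $\xi^\alpha\Psi$ are integrable. Hence $w\mapsto(1-\chi)w$ maps $\mathcal T$ continuously into $\mathcal A$. It follows that $w\mapsto\chi w$ is continuous and does not change the expansion of $\widehat w$ at infinity.

By (T1), in both cases $\mathcal A_*'$ is therefore the space of continuous functionals on $\mathcal T_0$ that vanish on all $q(-D)\delta$.

Every continuous functional on $\mathcal A$ or on $\mathcal T_0$ extends to $\mathcal T$. Indeed, the splitting $1=\chi+(1-\chi)$ reduces this to the tempered case, where
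$$\widetilde{\mathcal B}=\mathcal B^{-1}\oplus\bigoplus_{k\ge0}\theta\mathcal H_k\oplus R\lambda .$$
The space $\mathcal S$ is a closed subspace of the Fréchet summand $\mathcal B^{-1}$, and $W$ is obtained by replacing that summand by a closed subspace. So Hahn–Banach applies. This proves surjectivity in (2) and (4).

The kernel in (2) is the dual of $\mathcal T/\mathcal A=\Sigma\oplus R\lambda$. Surjectivity in (3) is Borel's theorem.

A functional in the kernel of (4) vanishes on $\mathcal T_0$, so it is some $\sum U_k\in\Sigma'$. By the definition of $W$, we have $U_k=0$ for $k>-n$, and $U_{-n-j}$ is integration over $\mathbb S$ against a form of degree $j$. Only finitely many of these terms are nonzero. Hence the kernel is $R\cdot\operatorname{res}\cong R$. ∎

If $\mathcal A=\mathcal S$, or if $\Omega$ is convex, then $J$ is injective by (2), (T2) and Lemma 6. In these cases (3) gives
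$$\operatorname{Ext}^1(M,K)=\operatorname{coker}\big(\tau:\operatorname{Hom}_R(M,J)\to M^\vee\big),\qquad\operatorname{Ext}^i(M,K)=0\quad(i\ge2).\tag{5}$$
Sequence (4) then gives, for $i\geq1$, the exact sequence
$$\operatorname{Ext}^i(M,R)\to\operatorname{Ext}^i(M,K)\to\operatorname{Ext}^i(M,\mathcal A_*')\to\operatorname{Ext}^{i+1}(M,R)\to0.\tag{6}$$
It remains to understand the cokernel in (5).

## 4. Controlled varieties

### 4.1 An algebraic reformulation

For $m\in M=R^a/I$, let $\deg m$ be the least degree of a representative, with $\deg0=-\infty$. For $N\in\mathbb Z$, put
$$M^{(N)}=\{m\in M:\ \deg(em)\le\deg e+N\text{ for some elliptic }e\}.$$
Products of elliptic polynomials are elliptic, so these are vector spaces. They increase with $N$, their union is $M$, and $\xi_jM^{(N)}\subset M^{(N+1)}$. We say that $M$ has *property* (F) if all $M^{(N)}$ are finite dimensional.

**Lemma 8.** *Suppose that for each $\omega\in\mathbb S$ there is $h\in R$ with $h^\circ(\omega)\ne0$ and $\deg(hm)\le\deg h+N$. Then $m\in M^{(N)}$.*

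*Proof.* By compactness, there are finitely many such $h_i$ whose top parts have no common zero on $\mathbb S$. Let $d=\max\deg h_i$, and let $\bar h_i$ have the conjugate coefficients. Then
$$e=\sum h_i\bar h_i\,(\xi\cdot\xi)^{d-\deg h_i}$$
is elliptic of degree $2d$, and $\deg(em)\le2d+N$. ∎

Let $\pi:X\to\overline V$ be any birational morphism from a normal projective variety, where $\dim V\geq1$. Define $H$ and $E$ as before Theorem 4. Inside the function field of $V$, put
$$\mathcal L_N=\bigcup_kH^0(X,NH+kE).$$

**Lemma 9.** *We have $\mathcal P_N(V)=\mathbb C[V]\cap\mathcal L_N$. For $M=\mathbb C[V]$, there is a constant $c$ such that*
$$M^{(N)}\subset\mathcal P_N(V)\subset M^{(N+c)}\qquad(N\ge0).$$

*Proof.* Let $z=[0:\omega]\in\overline V$ be a real point at infinity, with $\omega_j\ne0$. Near $\pi^{-1}(z)$, the function $1/\zeta_j$ is a local equation of $H$. No elliptic component meets this fibre.

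If $q\in\mathbb C[V]\cap\mathcal L_N$, normality shows that $q/\zeta_j^N$ is regular along $\pi^{-1}(z)$. By properness it is bounded near $z$. The set of real points at infinity is compact, so $q\in\mathcal P_N(V)$.

Conversely, let $q\in\mathbb C[V]\setminus\mathcal L_N$. For some such $z$, the function $q/\zeta_j^N$ has a pole along a component of $H$ meeting $\pi^{-1}(z)$. Choose a general point of this component, with image as close to $z$ as we wish. There is a local holomorphic coordinate $s$ there with $1/\zeta_j=s^h$ for some $h\geq1$, and $q/\zeta_j^N$ is a unit times a negative power of $s$. Let $s\downarrow0$ through real values. Then $\zeta$ tends to infinity in an arbitrarily narrow cone about $\mathbb R^n$, and $q/\zeta_j^N\to\infty$. So $q\notin\mathcal P_N(V)$.

An elliptic $e$ satisfies $|e(\zeta)|\ge c_e|\zeta|^{\deg e}$, with $c_e>0$, for large $\zeta$ in a narrow cone about $\mathbb R^n$. This gives $M^{(N)}\subset\mathcal P_N(V)$.

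For the last inclusion, let $X$ be the normalization of $\overline V$. Let $\mathcal O_j$ be the coordinate ring of the affine chart of $\overline V$ with coordinates $1/\zeta_j$ and $\zeta_i/\zeta_j$, and let $\widetilde{\mathcal O}_j$ be its normalization. The $\mathcal O_j$-module $\widetilde{\mathcal O}_j\cap\mathcal O_j[\zeta_j]$ is finite. It therefore lies in $\zeta_j^c\mathcal O_j$, for one $c$ that works in all charts.

If $q\in\mathcal P_N(V)$, then $q/\zeta_j^N$ belongs to the localization of this module at $z$. Thus $q/\zeta_j^{N+c}$ is regular on $\overline V$ at $z$. Writing it as a quotient of forms of equal degree gives $h\in R$ with
$$h^\circ(\omega)\ne0,\qquad \deg(hq)\le\deg h+N+c\quad\text{in }M.$$
If $[0:\omega]\notin\overline V$, such an $h$ exists in the ideal of $V$. Now apply Lemma 8. ∎

**Proposition 10.** *$M$ has property* (F) *if and only if all its associated varieties are controlled.*

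*Proof.* A homomorphism raises degrees by at most a constant. So (F) is independent of the presentation and passes to submodules.

Property (F) also passes to extensions. Let $M'=I'/I\subset M$, and present $M'$ using a standard basis of $I'$. By (1), degrees in $M'$ are at most degrees in $M$. Hence $M'\cap M^{(N)}\subset M'^{(N)}$, while $M^{(N)}$ maps into $(M/M')^{(N)}$.

By Lemma 9, $R/\mathfrak p$ has (F) exactly when its variety is controlled. For a point both statements are trivial. Every associated prime $\mathfrak p$ gives a submodule $R/\mathfrak p\subset M$, which proves one implication.

Conversely, $M$ embeds in a finite sum of $\mathfrak p$-coprimary modules, with $\mathfrak p$ associated to $M$. Such a module is finitely filtered by the annihilators of the powers of $\mathfrak p$. The successive quotients are finite torsion-free $R/\mathfrak p$-modules, so they embed in finite free $R/\mathfrak p$-modules. The two closure properties finish the proof. ∎

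### 4.2 Proof of Theorem 4

The elements of $\mathcal L_N$ are regular on $\pi^{-1}(V)$, so they lie in the normalization of $\mathbb C[V]$. Let $h\ne0$ belong to the conductor. Lemma 9 gives
$$\mathcal P_N(V)\subset\mathcal L_N,\qquad h\mathcal L_N\subset\mathcal P_{N+\deg h}(V).$$
This proves the first assertion. For curves, Riemann–Roch shows that the condition is $E=0$.

Let $X$ be a surface, and suppose the intersection matrix is negative definite. For $0\ne\varphi\in\mathcal L_N$, write $\operatorname{div}\varphi+NH=Z'-Z$, where $Z',Z$ are effective with no common component. Then $Z$ is supported on $E$, and
$$NH\cdot Z=Z'\cdot Z-Z^2\ge-Z^2 .$$
The left side is linear in the coefficients of $Z$, and the right side is a positive definite quadratic form. So the coefficients are bounded, and $\dim\mathcal L_N<\infty$.

If the matrix is not negative definite, some nonzero integer vector has nonnegative square. The off-diagonal entries are nonnegative, so we may replace its coordinates by their absolute values. This gives an effective $Z\ne0$ supported on $E$ with $Z^2\ge0$.

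Since $H$ is nef and $H^2>0$, the Hodge index theorem gives $H\cdot Z>0$. Fix $N$ with $2NH\cdot Z>K_X\cdot Z$. For large $k$, Serre duality gives $h^2(NH+kZ)=0$. Riemann–Roch then gives
$$h^0(NH+kZ)\ge\tfrac12k^2Z^2+k\big(NH\cdot Z-\tfrac12K_X\cdot Z\big)+O(1)\longrightarrow\infty .\qquad∎$$

## 5. Proofs of Theorems 2 and 3

### 5.1 Sufficiency

**Proposition 11.** *Suppose $M$ has* (F). *Then $M_0=\bigcap_NM^{(N)}$ is a finite-dimensional submodule. Every $\mu\in M^\vee$ that vanishes on $M_0$ equals $\tau U$ for some $U\in\operatorname{Hom}_R(M,\Sigma')$.*

*Proof.* The first assertion is immediate, and $M_0=M^{(N_0)}$ for some $N_0$. Let $\mathcal U_N$ consist of the $U\in\operatorname{Hom}_R(M,\Sigma')$ of the form $\sum_{k\ge N}U_k$.

Let $m\in M^{(N)}$ be represented by $q\in R^a$. Choose an elliptic $e$ and $g\in R^a$ with $eq-g\in I$ and $\deg g\le\deg e+N$. Since $e$ is a unit of $\Sigma$,
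$$(\tau U)(m)=U(q)=U(e^{-1}g),\qquad e^{-1}g\in(\Sigma^N)^a .$$
Applied with $N-1$ in place of $N$, this shows that $\tau\mathcal U_N$ annihilates $M^{(N-1)}$.

We claim that $\tau\mathcal U_N$ separates the points of $M^{(N)}/M^{(N-1)}$. Suppose that it annihilates some $m\in M^{(N)}\setminus M^{(N-1)}$. Then $\deg g=\deg e+N$, and $U_N(g^\circ/e^\circ)=0$ for all $U\in\mathcal U_N$. Lemma 6 and Hahn–Banach give $g^\circ/e^\circ\in I_N$.

Take Taylor series at $\omega\in\mathbb S$. The formal power series ring at $\omega$ is faithfully flat over the local ring of $R$ there. So there is a polynomial $h$ with $h(\omega)\ne0$ and $hg^\circ\in I^\circ$. Since $I^\circ$ is graded, we may take $h$ homogeneous. Then $hg$ is congruent modulo $I$ to a vector of lower degree, so
$$\deg(hem)\le\deg(he)+N-1 .$$
Lemma 8 gives $m\in M^{(N-1)}$, a contradiction.

The quotient $M^{(N)}/M^{(N-1)}$ is finite dimensional, so $\tau\mathcal U_N$ maps onto its dual. Choose $U^N\in\mathcal U_N$ successively for $N>N_0$, so that $\mu-\sum_{N_0<k\le N}\tau U^k$ vanishes on $M^{(N)}$. The sum $U=\sum_NU^N$ is finite in each degree, and $\tau U=\mu$. ∎

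**Corollary 12.** *Suppose $M$ has* (F). *Then $\operatorname{Ext}^1(M,K)=0$ for $\mathcal A=\mathcal D(\Omega)$ with $\Omega$ convex. The same holds for $\mathcal A=\mathcal S$ if all zero-dimensional associated varieties are real points.*

*Proof.* By (5) and Proposition 11, it suffices to realize every functional on $M_0$ as the restriction of some $\tau v$ with $v\in\operatorname{Hom}_R(M,J)$.

The support of $M_0$ consists of finitely many points, each an associated variety of $M$. By Artin–Rees, some power $\mathfrak a$ of $\operatorname{Ann}M_0$ satisfies $\mathfrak aM\cap M_0=0$. So a functional on $M_0$ extends to $M/\mathfrak aM$.

Its pullback to $R^a$ is a finite combination of derivatives evaluated at these points $\zeta$. It therefore equals $\tau v$ for a vector of exponential polynomials $v=\sum p_\zeta(x)e^{ix\cdot\zeta}$. We have $P(D)v=0$, since this entire function has zero Taylor series. Finally, $v\in J^a$ always holds for $\mathcal D(\Omega)$, and it holds for $\mathcal S$ when the points $\zeta$ are real. ∎

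### 5.2 Necessity: proof of Theorem 3(iv)

By Proposition 10, some $M^{(N)}$ contains a linearly independent sequence $m_k$. Choose representatives $q_k\in R^a$ and write
$$e_kq_k=h_kP+g_k,\qquad e_k\text{ elliptic},\quad h_k\in R^b,\quad\deg g_k\le\deg e_k+N .$$
Let $\Phi_k\in W^b$ be $\theta$ times the sum of the terms of nonnegative degree in $e_k^{-1}h_k\in\Sigma^b$. Then
$$\Phi_kP-q_k\in(W\cap\mathcal B^{N'})^a,\qquad N'=\max(N,\deg P).$$
The bound $N'$ does not depend on $k$.

Choose cutoffs $\chi_j$ equal to $1$ near $0$, with supports shrinking to $\{0\}$. Put $w_{jk}=\chi_j\mathcal F^{-1}\Phi_k$. Then
$${}^tP(-D)w_{jk}=q_k(-D)\delta+z_{jk}.$$
For fixed $j$, all the $z_{jk}$ lie in one Fréchet step of $\mathcal T_0^a$, the step with order at most $N'$ and support in $\operatorname{supp}\chi_j$. A diagonal choice over the countably many seminorms gives $c_k>0$ such that
$$z_{jk}/c_k\to0\quad(k\to\infty)\qquad\text{for every }j .$$

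Choose $\mu\in M^\vee$ with $\mu(m_k)=c_k$. By Borel's theorem there is $v\in C_c^\infty(\mathbb R^n)^a$ such that $\tau v$ is the pullback of $\mu$ to $R^a$. Put $f=P(D)v$. This function is flat, since $\tau v$ vanishes on $I$. It is compatible, since thick and ordinary derivatives agree on flat functions.

For a flat $f$, the functions $(1-\chi_1(x/\varepsilon))f$ tend to $f$ in $C^\infty$. So the thick pairing of $f$ with $w_{jk}$ equals the usual pairing of a smooth function with a compactly supported distribution.

Suppose $P(D)u=f$ has a thick solution in a neighbourhood of $0$. For $j$ large and all $k$,
$$\langle u,z_{jk}\rangle=\langle f,w_{jk}\rangle=\langle v,\,q_k(-D)\delta+z_{jk}\rangle=c_k+\langle v,z_{jk}\rangle .$$
Dividing by $c_k$ and letting $k\to\infty$ gives $0=1$. ∎

### 5.3 The rest of Theorem 3

Part (iii) follows from (5), (6), Proposition 10 and Corollary 12. It gives sufficiency in (i) and (ii). The condition $\operatorname{Ext}^2(M,R)=0$ is necessary by (6). The associated varieties must be controlled by (iv).

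It remains to treat $\mathcal A=\mathcal S$ when $M$ contains $\mathbb C_\zeta=R/\mathfrak m_\zeta$ for a nonreal point $\zeta$. The polynomial
$$e(\xi)=\sum_j(\xi_j-\operatorname{Re}\zeta_j)^2+|\operatorname{Im}\zeta|^2$$
vanishes at $\zeta$, and $1/e\in\mathcal B$. Thus every $U\in J$ annihilated by $\mathfrak m_\zeta$ vanishes on $\mathcal F^{-1}\mathcal B$, so $\tau U=0$. By (5), $\operatorname{Ext}^1(\mathbb C_\zeta,K)=\mathbb C$.

Consider the maps
$$\operatorname{Ext}^1(M,K)\to\operatorname{Ext}^1(\mathbb C_\zeta,K)\to\operatorname{Ext}^1(\mathbb C_\zeta,\mathcal S_*').$$
The first is onto because $\operatorname{Ext}^2(M/\mathbb C_\zeta,K)=0$. The second is injective by (6), because $\operatorname{Ext}^1(\mathbb C_\zeta,R)=0$ for $n\ge2$. Their nonzero composite factors through $\operatorname{Ext}^1(M,\mathcal S_*')$, which is therefore nonzero. ∎

### 5.4 Proof of Theorem 2

Take $M=R/(P)$. Its associated varieties are the components of $\{P=0\}$. None of them is a point, and $\operatorname{Ext}^2(M,R)=0$. Theorem 3 gives the equivalence of (a)–(d).

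For the lifting statement, lift $f$ to $F\in K$ and $v$ to $U\in J$, using Proposition 7. Then $PU-F\in\Sigma'\oplus R^\vee$. This module is injective, hence divisible. So we can arrange $PU=F$ without changing the restriction $v$ of $U$.

Now $P\,\tau U=0$, so $\tau U\in M^\vee$. Also $M_0=0$, because no associated variety is a point. Proposition 11 gives $U'\in\Sigma'$ with $PU'=0$ and $\tau U'=\tau U$. The image of $U-U'\in K$ in $\mathcal D_*'(\Omega)$ is the required solution. ∎

### 5.5 Proof of Corollary 5

Put $M=R/(P)$. A representative $q$ of a nonzero class has minimal degree exactly when $P^\circ\nmid q^\circ$.

(a) For elliptic $e$, the form $e^\circ$ is coprime to $P^\circ$. Hence $\deg(em)=\deg e+\deg m$, and (F) holds.

(b) The zero set $V$ of an irreducible elliptic factor meets a narrow cone about $\mathbb R^n$ in a bounded set. Thus $\mathcal P_0(V)=\mathbb C[V]$ is infinite dimensional.

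(c) Use (b) for homogeneous $P$, and the curve case of Theorem 4 for $n=2$.

(d) Let $P=AB+Q$, and suppose first that $\deg Q\le\deg A$. In $M$ we have $A^kB^k=(-Q)^k$, so all $B^k$ lie in $M^{(0)}$. Their degrees in $M$ are $k\deg B$, since $AB\nmid B^k$. So (F) fails.

Now suppose $\deg Q>\deg A$. Put $s=\deg AB-\deg Q$, so that $0<s<\deg B$. Let $q$ be a minimal representative, of degree $d\ge N+s$, of a nonzero element of $M^{(N)}$. Put $k=\lfloor(d-N)/s\rfloor\geq1$.

Denote homogenization with a new variable $t$ by a tilde, so $\tilde P=AB+t^sQ$. For some elliptic $e$ we have $\tilde e\tilde q\in(\tilde P,t^{d-N})$. This complete intersection is unmixed. Its associated primes are $(t,p)$, where $p$ runs over the irreducible factors of $AB$. Since $\tilde e\notin(t,p)$ for $p\mid B$, there is $l$ with
$$A^l\tilde q\in(\tilde P,t^{d-N}).$$
Setting $t=0$ shows that $B\mid q^\circ$.

Since $Q^kt^{ks}=(\tilde P-AB)^k$, we also have $A^lQ^k\tilde q\in(\tilde P,B^k)$. This ideal is a complete intersection with zero set $\{B=tQ=0\}$, and $A$ vanishes identically on none of its components. So we may cancel $A^l$. Setting $t=0$ gives $Q^kq^\circ\in(A,B^k)$. As $A,B^k,Q$ is a regular sequence, $q^\circ\in(A,B^k)$.

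If $k\deg B>d$, this forces $A\mid q^\circ$. Then $AB\mid q^\circ$, contrary to minimality. Hence $\lfloor(d-N)/s\rfloor\deg B\le d$. Since $\deg B>s$, this bounds $d$ in terms of $N$, and (F) holds. ∎

## 6. Proof of Theorem 1

Here $P$ need not be controlled, so Proposition 11 is unavailable. We construct instead a solution in $J$ whose Taylor series converges everywhere.

Work first with $\mathcal A=\mathcal S$, and regard elements of $J$ as functionals on $\widetilde{\mathcal B}$. Lift $f$ to $F\in K$. Since $J$ is injective, there is $U\in J$ with $U(P\Psi)=F(\Psi)$ for all $\Psi$. We shall find $U'\in J$ such that
$$PU'=0,\qquad|(U-U')(\xi^\alpha)|\le C^{|\alpha|+1}\quad\text{for all }\alpha.\tag{7}$$

This suffices. The series
$$v(x)=\sum_\alpha(U-U')(\xi^\alpha)\,\frac{(ix)^\alpha}{\alpha!}$$
is then entire, and $\tau v=\tau(U-U')$. We have $P(D)v=0$, because its Taylor series is $\tau F=0$. On compactly supported elements of $\mathcal T$, the functional $U-U'-v$ therefore belongs to $K$ and solves $P(U-U'-v)=F$. Its image in $\mathcal D_*'(\mathbb R^n)$ solves the equation.

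To prove (7), write $\xi=\omega/t$ with $\omega\in\mathbb S$ and $t>0$. The constant $C$ may increase from line to line.

**Step 1: a bound for $F$.** Let $\eta\in C_c^\infty([0,\infty))$ equal $1$ near $0$. We claim that there are $C$ and $\sigma$ such that
$$|F(\eta(t)t^{-l}a(\omega))|\le C^{l+1}\|a\|_{C^\sigma(\mathbb S)}\qquad(l\ge0,\ a\in C^\infty(\mathbb S)).\tag{8}$$

The test functions in (8) belong to $W$. The Fourier transform carries the transpose of $x\cdot\nabla$ to $\xi\cdot\nabla=-t\partial_t$. So $F$ vanishes on $\beta(-t\partial_t)W$, and
$$\beta(l)F(\eta t^{-l}a)=-F(\eta_l\,t^{-l}a),\qquad\eta_l=\big(\beta(l-t\partial_t)-\beta(l)\big)\eta .$$
The functions $\eta_l$ depend polynomially on $l$ and are supported in a fixed compact subset of $(0,\infty)$. On the corresponding annulus, $F$ is a distribution of finite order. This proves (8) for large $l$. Continuity of $F$ covers the remaining values.

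**Step 2: local division.** Let $m=\deg P$. Near a given point of $\mathbb S$, choose a real analytic chart $y\mapsto\omega(y)$ centred there, and put
$$p(t,y)=t^mP(\omega(y)/t).$$
This is holomorphic near $0\in\mathbb C^n$, and $p(0,y)=P^\circ(\omega(y))\not\equiv0$. After a real linear change of $y$, (T4) applies on a small polydisc $\{|t|<\varepsilon\}\times Y$ on which $\omega(y)$ is bounded.

For $k=|\alpha|$, write $\omega(y)^\alpha=pG_\alpha+\rho_\alpha$, where $G_\alpha$ and $\rho_\alpha$ are bounded by $C^{k+1}$. Then
$$\xi^\alpha=P\cdot t^{m-k}G_\alpha+t^{-k}\rho_\alpha .$$
Separate the polar parts in $t$:
$$t^{m-k}G_\alpha=G_\alpha^++\sum_{l=1}^kt^{-l}G_{\alpha l}(y),\qquad t^{-k}\rho_\alpha=\rho_\alpha^++\sum_{l=1}^kt^{-l}\rho_{\alpha l}(y).$$
By Cauchy's estimates and the maximum principle, $G_\alpha^+$, $\rho_\alpha^+$, $G_{\alpha l}$ and $\rho_{\alpha l}$ are holomorphic and bounded by $C^{k+1}$.

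Cover $\mathbb S$ by finitely many of the sets $\omega(Y\cap\mathbb R^{n-1})$, and take a subordinate partition of unity $\psi_i$. Choose $\eta$ as in Step 1, supported in $t<\varepsilon$ for all these charts.

Fix one chart and write $\chi=\eta\psi_i$. Since $PU=F$,
$$U(\chi\xi^\alpha)=F(\chi t^{m-k}G_\alpha)+U(\chi\rho_\alpha^+)+\sum_{l=1}^kU(\chi t^{-l}\rho_{\alpha l}).\tag{9}$$
The first two terms are bounded by $C^{k+1}$, by (8) and the continuity of $F$ and $U$ on $\mathcal B^0$. We have no uniform bound for the last sum, so we approximate it by a solution of the homogeneous equation.

**Step 3: the correction.** For each $l\geq1$, the map $h\mapsto U(\chi t^{-l}h(y))$ is a distribution with compact support in $Y\cap\mathbb R^{n-1}$. Let $T_\nu h$ be the Taylor polynomial of degree $\nu$ of $h$ at $y=0$.

The convergence $T_\nu h\to h$ holds with all derivatives on compact subsets of $Y$, uniformly over holomorphic $h$ with $\sup_Y|h|\le1$. So we can choose $\nu_l$ with
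$$\big|U\big(\chi t^{-l}(h-T_{\nu_l}h)\big)\big|\le\sup_Y|h|\tag{10}$$
for all bounded holomorphic $h$ on $Y$.

Every $\Phi\in\mathcal B$ has a Taylor–Laurent series at $(t,y)=(0,0)$, lying in $\mathbb C[[t,y]][t^{-1}]$. Write its formal Weierstrass remainder modulo $p$ as $\sum_lt^{-l}\rho_l[\Phi](y)$. Define
$$U_i'(\Phi)=\sum_{l\ge1}U\big(\chi t^{-l}\,T_{\nu_l}\rho_l[\Phi]\big),\qquad U_i'|_{R\lambda}=0 .$$

On $\mathcal B^N$, only the terms with $l\le N$ occur. Each depends on finitely many Taylor coefficients of $t^N\Phi$, since formal division is continuous in the adic topology. Thus $U_i'\in J$. Moreover $PU_i'=0$, because $P\Phi=t^{-m}p\Phi$ has zero remainder.

By uniqueness of division, $\rho_l[\xi^\alpha]$ is the Taylor series of $\rho_{\alpha l}$ for $1\le l\le k$, and is zero for $l>k$. So (9) and (10) give
$$|U(\eta\psi_i\xi^\alpha)-U_i'(\xi^\alpha)|\le C^{k+1}.$$
Finally, $1-\eta(1/|\xi|)$ has compact support, so $|U((1-\eta)\xi^\alpha)|\le C^{k+1}$. Summing over $i$ proves (7) with $U'=\sum_iU_i'$. ∎
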